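\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}}

\newcommand{\PSPACE}{\textnormal{PSPACE}}
\newcommand{\EXP}{\textnormal{EXP}}
\newcommand{\NEXP}{\textnormal{NEXP}}
\newcommand{\coNEXP}{\textnormal{coNEXP}}
\newcommand{\EXPSPACE}{\textnormal{EXPSPACE}}
\newcommand{\TwoEXP}{\textnormal{2EXP}}
\newcommand{\kw}[1]{\textnormal{\texttt{#1}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\dbl}{\mathbin{::}}
\newcommand{\Cont}{\op{Cont}}
\newcommand{\Short}{\op{Small}}
\newcommand{\tr}[1]{\bigl[\,#1\,\bigr]_M}

\title{Containment of JSON Schemas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
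\maketitle

\begin{abstract}
We determine the complexity of containment and satisfiability for \emph{JSON
Schema}. In the presence of the keyword \kw{uniqueItems}, the best known upper
bounds were one exponential above the lower bounds. We close both gaps:
containment is \PSPACE-complete for non-recursive schemas and \EXP-complete for
recursive ones, even with the annotation-dependent keywords of the recent
drafts. With the \emph{dynamic references} of Draft 2020-12, the two problems
become \coNEXP-complete and \TwoEXP-complete. The upper bounds come from fusing
the parts of a counter-example that are of the same \emph{kind}, as Staworko and
Wieczorek did for shape expression schemas. Because JSON Schema can require
values to be different, we keep a \emph{sample} of every kind in place of a
single representative, and we show that one exponential sample size suffices at
all nesting depths.
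\end{abstract}

\section{Introduction}
\label{sec:introduction}

JSON is the usual format for data exchanged between web services, and JSON
Schema~\cite{spec} is the standard language for describing it. A schema is a
Boolean combination of assertions about a value and about its children, and it
may refer to other schemas or to itself. Consider the schema $S$ in
Figure~\ref{fig:example}. It describes a catalogue of access policies, where a
policy is a list of access modes. No policy may repeat a mode, and the catalogue
may not repeat a policy.

\begin{figure}[htb]
\small
\begin{verbatim}
     S  = { "type": "array", "uniqueItems": true,
            "items": { "type": "array", "uniqueItems": true,
                       "items": { "enum": ["read", "write"] } } }

     S' = { "maxItems": 4 }

     [ [], ["read"], ["write"], ["read","write"], ["write","read"] ]
\end{verbatim}
\caption{Two schemas and a value that satisfies $S$ but not $S'$.}
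\label{fig:example}
\end{figure}

The subject of this paper is \emph{containment}: does every value accepted by
one schema satisfy another? The question arises whenever an interface changes,
or the output of one service is passed to the next~\cite{HSHP21}. Bourhis,
Reutter, Su\'arez, and Vrgo\v{c}~\cite{BRSV17,BRV20} studied the equivalent
problem of satisfiability for the early, \emph{classical} version of the
language. Without \kw{uniqueItems}, they proved it \PSPACE-complete for
non-recursive schemas and \EXP-complete for recursive ones. With
\kw{uniqueItems}, their upper bounds are \EXPSPACE{} and \TwoEXP. To our
knowledge these gaps have stayed open, and no tight bounds are known for the
current version of the language.

Our starting point is the treatment of shape expression schemas by Staworko and
Wieczorek~\cite{SW19}. They call the set of types satisfied by a node its
\emph{kind}, fuse all nodes of a counter-example that have the same kind, and
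then bound the neighborhoods that remain. Fusing is harmless there because a
schema sees only the kinds of the children of a node. For JSON Schema this is
false. The last two policies in Figure~\ref{fig:example} satisfy the same
subschemas, yet every counter-example to $S\subseteq S'$ needs both. Only five
policies exist, so raising the bound in $S'$ to $5$ makes the containment true.
We therefore have to know how many values each kind has.

We keep up to $M$ values of each kind. The difficulty is to choose $M$. An array
of distinct items consumes many values of one level to produce a single value of
the next, which suggests that $M$ should grow with the nesting depth. We prove
that it need not. For an exponential $M$, the sizes of the kinds on one level,
truncated at $M$, determine the truncated sizes on the next level exactly.
Moreover, they can be computed in polynomial space without building any value.

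The recent drafts add two mechanisms. The first consists of the keywords
\kw{unevaluatedItems} and \kw{unevaluatedProperties}, which constrain those
children that no successful subschema has \emph{annotated}. Removing them from a
schema may cost an exponential~\cite{ABCGKSS25}. We never remove them: once the
kind of a value is fixed, they are ordinary counting conditions. The second
mechanism is the \emph{dynamic reference}, whose target depends on the path by
which the evaluation has reached it. It lets a schema impose exponentially many
constraints on the same value, and we show that it does raise the complexity.

The main results are the following:
\begin{itemize}
\itemsep0pt
\item with static references, containment is \PSPACE-complete for non-recursive
  schemas and \EXP-complete for recursive ones, \kw{uniqueItems} and annotations
  included;
\item with dynamic references, it is \coNEXP-complete and \TwoEXP-complete,
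  respectively;
\item the size of a minimal counter-example is bounded in each case, and as a
  consequence the elimination of dynamic references requires an exponential
  blow-up, with no complexity-theoretic assumption.
\end{itemize}

\paragraph{Related work}
The semantics of classical JSON Schema was formalized by Pezoa et
al.~\cite{PRSUV16}. Practical algorithms for containment and for finding
instances are given in~\cite{HSHP21,ABCGSS22,BBCGKSS26}. They concern the
classical language, and the complete algorithm of~\cite{ABCGSS22} leaves out
\kw{uniqueItems}. Attouche et al.~\cite{ABCGSS24} formalized Draft 2020-12,
showed that dynamic references can be eliminated at an exponential cost, and
proved that they make \emph{validation} \PSPACE-complete. Our lower bounds use
their encoding of a Boolean variable by a dynamic anchor. Counting the trees
that reach a state, up to a threshold, goes back to the automata with
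constraints between siblings of Bogaert and Tison~\cite{BT92}. It was extended
to unranked trees in~\cite{KL07}, and it is also used in~\cite{BRSV17}. What we
add to it is the exact form of the bound in Lemma~\ref{lem:fusing}, the
treatment of annotations, and the computation in polynomial space.

\paragraph{Organization}
Section~\ref{sec:basics} defines values and schemas. Section~\ref{sec:kinds}
develops the fusing argument. We apply it to static schemas in
Section~\ref{sec:static} and to dynamic references in Section~\ref{sec:dynamic}.
Section~\ref{sec:patterns} covers patterns with counted repetition, and
Section~\ref{sec:conclusions} collects the results.

\section{Basic notions}
\label{sec:basics}

\paragraph{Values}
We fix a finite alphabet. A \emph{scalar} is \kw{null}, \kw{true}, \kw{false}, a
string, or a number with a finite decimal expansion. A \emph{container} is an
\emph{array}, which is a finite sequence of values, or an \emph{object}, which
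is a finite function from strings to values. These are the seven \emph{sorts} of
values. A \emph{child} of a container is a pair of a label and a value. The
label is a \emph{position} $0,1,\ldots$ in an array and a \emph{name} in an
object. The \emph{degree} of a container is its number of children. An array is
\emph{unique} if its children have pairwise different values. Scalars have
\emph{height} $0$, and the height of a container is the least positive integer
that exceeds the heights of the values of its children. The \emph{size} of a
value is the length of its text.

\paragraph{Static schemas}
We work with a small core language and relate it to the standard below. A
\emph{static schema} $S=(\Gamma,\delta,t_0)$ has a finite set $\Gamma$ of
\emph{types} and a root type $t_0$. Every type $t$ has a definition $\delta(t)$
of one of the forms
\[
\theta,\quad \op{unique},\quad \neg s,\quad s\land s',\quad s\lor s',\quad
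\langle\sigma\dbl s\rangle^{k},\quad \op{mark}(\sigma\dbl s),\quad
\op{rest}(s',\sigma\dbl s),
\]
where $s,s'\in\Gamma$ and $k\geq 1$. A \emph{basic test} $\theta$ says that the
value has a given sort, or is a string that matches a regular expression, or is
a string of at least a given length, or is a number that is at least $q$,
greater than $q$, or a multiple of $q>0$. A \emph{selector} $\sigma$ is an
interval $[i;j]$ with $j\leq\infty$, or a type. An interval selects the children
of an array whose positions it contains. A type selects the children of an
object whose names satisfy it. Integers are stored in binary.

Evaluating a type on a value gives a verdict and a set of \emph{marked}
children. A type that fails marks nothing. Apart from that, the rules are as
follows.
\begin{itemize}
\itemsep0pt
\item Basic tests and $\neg s$ have the usual verdicts, and $\op{unique}$ holds
  on the unique arrays. They mark nothing.
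\item The types $s\land s'$ and $s\lor s'$ have the usual verdicts and mark the
  children marked by $s$ or by $s'$.
\item $\langle\sigma\dbl s\rangle^{k}$ holds if at least $k$ children are
  selected by $\sigma$ and have a value satisfying $s$. It marks nothing.
\item $\op{mark}(\sigma\dbl s)$ always holds. It marks the children that are
  selected by $\sigma$ and have a value satisfying $s$.
\item $\op{rest}(s',\sigma\dbl s)$ holds if $s'$ holds and every child selected
  by $\sigma$ and not marked by $s'$ has a value satisfying $s$. It marks the
  children marked by $s'$ or selected by $\sigma$.
\end{itemize}
The types occurring in $\delta(t)$ are the \emph{arguments} of $t$. The type $s$
in $\sigma\dbl s$ is a \emph{child argument}. The arguments of $\neg$, $\land$,
$\lor$ and the first argument of $\op{rest}$ are \emph{in-place arguments}. We
forbid cycles of in-place arguments, whose behavior the standard leaves
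undefined. The evaluation is then well defined, by induction on the height and
then along in-place arguments. Done bottom-up, it takes time polynomial in the
sizes of the schema and the value.

An \emph{instance} of $S$ is a value satisfying $t_0$. The schema is
\emph{non-recursive} if it has no cycle of arguments at all. In that case the
\emph{depth} of $t$ is the number of types on the longest chain of arguments
that starts with $t$. We freely nest definitions, with a fresh type for every
subexpression, and we use $\top$, $\bot$, and $\rightarrow$ as abbreviations.

\paragraph{Dynamic schemas}
A \emph{dynamic schema} also has a finite set of \emph{anchors} and may use
definitions $\op{dyn}(a,s)$, where $a$ is an anchor. Every type $t$ carries a
partial function $\beta_t$ from anchors to types, the \emph{bindings} of $t$. A
\emph{context} $\gamma$ is also a partial function from anchors to types, and it
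records the first binding of each anchor met during the evaluation.

The meaning of a dynamic schema is that of its \emph{unfolding}. This is the
static schema whose types are the pairs $(t,\gamma)$ reachable from the root
$(t_0,\emptyset)$ by the following rules. Let $\gamma'$ agree with $\gamma$
where $\gamma$ is defined, and with $\beta_t$ elsewhere. The definition of
$(t,\gamma)$ is $\delta(t)$ with every argument $s$ replaced by $(s,\gamma')$.
The exception is $\delta(t)=\op{dyn}(a,s)$, which becomes $u\land u$, where
$u=(\gamma'(a),\gamma')$ if $\gamma'(a)$ is defined and $u=(s,\gamma')$
otherwise. With $m$ anchors the unfolding has at most $|\Gamma|(|\Gamma|+1)^m$
types. We require it to have no cycle of in-place arguments, and we call the
dynamic schema non-recursive if its unfolding is.

\paragraph{Relation to the standard}
We adopt three conventions. All referenced documents are part of the input, and
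\kw{format} and the content keywords do not affect validity, which is their
default in Draft 2020-12. Numbers are written without an exponent. Patterns are
ordinary regular expressions; counted repetition is added in
Section~\ref{sec:patterns}, and look-around and back-references are excluded.

Under these conventions a schema of Draft 2020-12~\cite{spec,ABCGSS24} translates
to the core language in polynomial time. Each subschema becomes a type, defined
as the conjunction of its keywords. A keyword that concerns one sort is made
true on the other sorts.
\begin{itemize}
\itemsep0pt
\item \kw{type}, \kw{uniqueItems}, and the keywords for strings and numbers are
  Boolean combinations of basic tests and $\op{unique}$.
\item \kw{allOf}, \kw{anyOf}, \kw{not} are $\land$, $\lor$, $\neg$. Further,
  \kw{oneOf} is $\bigvee_i(s_i\land\bigwedge_{j\neq i}\neg s_j)$, and
  \kw{if}/\kw{then}/\kw{else} is $(s\land s_1)\lor(\neg s\land s_2)$. An entry
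  of \kw{dependentSchemas} is a conditional on the presence of a name.
\item \kw{prefixItems}, \kw{items}, \kw{properties}, \kw{patternProperties}, and
  \kw{additionalProperties} are conjunctions of expressions
  $\neg\langle\sigma\dbl\neg s\rangle^1\land\op{mark}(\sigma\dbl\top)$.
\item \kw{contains} with the bounds $k$ and $l$ is
  $\langle\sigma\dbl s\rangle^k\land\neg\langle\sigma\dbl
  s\rangle^{l+1}\land\op{mark}(\sigma\dbl s)$ for $\sigma=[0;\infty]$, with
  vacuous bounds omitted.
\item Bounds on the degree, \kw{required}, \kw{dependentRequired}, and
  \kw{propertyNames} are Boolean combinations of counting expressions. So are
  \kw{const} and \kw{enum}, by induction on the constant, with basic tests for
  the scalars.
\item \kw{unevaluatedItems} is $\op{rest}(s',[0;\infty]\dbl s)$ and
  \kw{unevaluatedProperties} is $\op{rest}(s',\top\dbl s)$, where $s'$ is the
  conjunction of the adjacent keywords. If both occur, they are nested.
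\item \kw{\$ref} is the type of its target. A \kw{\$dynamicRef} whose initial
  target $s$ declares the dynamic anchor $a$ that it names is $\op{dyn}(a,s)$,
  and otherwise it is a \kw{\$ref}. The bindings of a type are the dynamic
  anchors of the schema resource that contains it.
\end{itemize}

\paragraph{Containment}
We write $S\subseteq S'$ if every instance of $S$ is an instance of $S'$. A
\emph{counter-example} is an instance of the schema $S\land\neg S'$, formed from
disjoint copies of $S$ and $S'$ and a new root without bindings. Conversely, $S$
is unsatisfiable iff $S\subseteq\bot$. In all the classes that we consider,
containment is thus equivalent to the complement of satisfiability, and it is
enough to study instances of a single schema.

\section{Kinds}
\label{sec:kinds}

In this section we fix a static schema $S$ with $g$ types. Let $b\geq1$ be the
least bound on all thresholds $k$ and all finite ends of intervals in $S$. We
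set
\[
d=(g+1)b+3,\qquad M=d+2,\qquad D=d+M,
\]
and we write $\tr{x}=\min(x,M)$, also for $x=\infty$. The numbers $d$, $M$, and
$D$ have polynomially many bits.

\subsection{Local conditions}

The \emph{class} of a scalar consists of its sort and the set of basic tests of
$S$ that it passes. The types of a scalar can be computed from its class in
polynomial time. We cut the set of positions just before $i$ and just after $j$,
for every interval $[i;j]$ of $S$. This gives at most $2g+1$ \emph{zones}, and
the last one contains all positions greater than $b$. The class of a position is
its zone. Whether a selector selects a child depends only on the class of its
label.

For $\Delta\subseteq\Gamma$, the \emph{$\Delta$-kind} of a value is the set of
types in $\Delta$ that it satisfies. If $X$ is a set of values and $\kappa$ is a
$\Delta$-kind, then $X|_\kappa$ denotes the set of values in $X$ of that kind. A
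\emph{layer} is a pair $(\Delta,\Delta')$ of sets of types such that, for every
$t\in\Delta$, the in-place arguments of $t$ are in $\Delta$ and its child
argument, if any, is in $\Delta'$. We fix a layer. The \emph{color} of a child is
the pair formed by the class of its label and the $\Delta'$-kind of its value.

The first lemma disposes of the marks.

\begin{lemma}
\label{lem:conditions}
For every $\kappa\subseteq\Delta$ and each of the two sorts of containers there
is a list of at most $g$ conditions such that a container of that sort has the
$\Delta$-kind $\kappa$ iff it meets all of them. Each condition is a Boolean
constant, or one of the statements
\begin{enumerate}
\itemsep0pt
\item[(a)] the container is a unique array,
\item[(b)] at least $k$ children have their color in $P$, where $k\leq b$,
\end{enumerate}
or the negation of such a statement. The list can be computed, and membership in
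each set $P$ can be tested, in polynomial time.
\end{lemma}

\begin{proof}
For $t\in\Delta$ we define a set $P_t$ of colors, by induction along in-place
arguments. If $t\notin\kappa$, then $P_t=\emptyset$. If $t\in\kappa$, then $P_t$
is
\begin{itemize}
\itemsep0pt
\item the set of colors that are selected by $\sigma$ and whose kind contains
  $s$, for $\op{mark}(\sigma\dbl s)$;
\item $P_s\cup P_{s'}$, for $s\land s'$ and $s\lor s'$;
\item $P_{s'}$ together with all colors selected by $\sigma$, for
  $\op{rest}(s',\sigma\dbl s)$;
\item empty, for the other definitions.
\end{itemize}
Membership of a color in all these sets is computed in one pass over $\Delta$.

Take a container $c$ of the given sort. Call $t$ \emph{correct} if $c$ satisfies
$t$ exactly when $t\in\kappa$, and $t$ marks exactly the children with a color in
$P_t$. Suppose that the in-place arguments of $t$ are correct. Then the verdict
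of $t$ on $c$ is given by a statement that does not depend on the choice of $c$:
\begin{itemize}
\itemsep0pt
\item a constant determined by $\kappa$ and the sort, for a basic test, a Boolean
  operation, $\op{mark}$, and $\op{rest}(s',\sigma\dbl s)$ with
  $s'\notin\kappa$;
\item the statement (a), for $\op{unique}$;
\item the statement (b) for the colors that are selected by $\sigma$ and whose
  kind contains $s$, for $\langle\sigma\dbl s\rangle^k$;
\item the negation of (b) with $k=1$, for $\op{rest}(s',\sigma\dbl s)$ with
  $s'\in\kappa$; here $P$ consists of the colors that are selected by $\sigma$,
  lie outside $P_{s'}$, and whose kind omits $s$.
\end{itemize}
The condition for $t$ is this statement if $t\in\kappa$, and its negation
otherwise. When the in-place arguments of $t$ are correct, the condition holds
iff the verdict of $t$ agrees with $\kappa$, and in that case $t$ is correct
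too. By induction, all conditions hold iff all verdicts agree with $\kappa$.
\end{proof}

\begin{lemma}
\label{lem:core}
Every container has a set of at most $d$ children, its \emph{core}, such that
deleting any children outside the core preserves the $\Delta$-kind. In an array,
the remaining children keep their order and are renumbered.
\end{lemma}

\begin{proof}
Take the conditions for the kind of the container. For every positive condition
(b), put $k$ children with a color in $P$ in the core. For an array, add the
children at the positions $0,\ldots,b$, as far as they exist, and if it is not
unique, add two children with equal values. This makes at most $gb+(b+1)+2=d$
children. After a deletion, every renumbered child is still at a position
greater than $b$, so no color changes. The positive conditions (b) keep their
witnesses, and the negative ones cannot be violated by a deletion. Uniqueness and
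non-uniqueness are both preserved.
\end{proof}

\subsection{Fusing}

\begin{definition}
Let a set $Y$ be partitioned into parts. A \emph{sample} of $Y$ is a subset that
contains exactly $\tr{|E|}$ elements of every part $E$.
\end{definition}

We fix a sample $N$ of the set of strings, partitioned into classes. For a set
$X$ of values, $\Cont(X)$ is the set of containers all of whose children have
their values in $X$. Its subset $\Short(X)$ consists of the containers that have
degree at most $D$ and use only names from $N$. The next lemma says that
replacing a set of values by a sample loses nothing on the level above.

\begin{lemma}
\label{lem:fusing}
Let $X$ be a sample of a set $Y$ of values partitioned into $\Delta'$-kinds. Then
for every $\kappa\subseteq\Delta$,
\[
\tr{\bigl|\Short(X)|_\kappa\bigr|}=\tr{\bigl|\Cont(Y)|_\kappa\bigr|}.
\]
\end{lemma}

\begin{proof}
We have $\Short(X)|_\kappa\subseteq\Cont(Y)|_\kappa$, and there is nothing to
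prove if the sets are equal. Otherwise we take a container $c$ in their
difference and produce $M$ elements of $\Short(X)|_\kappa$.

Suppose first that all values of children of $c$ are in $X$ and all its names are
in $N$. Then the degree of $c$ exceeds $D=d+M$. For $j=1,\ldots,M$, keep the core
and $j$ further children. The resulting containers have different degrees, all
at most $D$, and by Lemma~\ref{lem:core} they have the kind $\kappa$.

Suppose now that some child $e$ has its value outside $X$ or its name outside
$N$. Let $c'$ consist of the core and $e$. It has the kind $\kappa$ and at most
$d+1=M-1$ children. For a $\Delta'$-kind $\lambda$, let $V_\lambda$ be the set of
values of that kind among the children of $c'$. Then
\[
|V_\lambda|\leq\min\bigl(M-1,\bigl|Y|_\lambda\bigr|\bigr)\leq\bigl|X|_\lambda\bigr|,
\]
so $V_\lambda$ can be mapped injectively to $X|_\lambda$. In the same way, the
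names of $c'$ in any class can be mapped injectively to the names of $N$ in that
class. Applying any choice of such injections to $c'$ preserves the colors of the
children and the equalities and inequalities between their values. By
Lemma~\ref{lem:conditions} the result is in $\Short(X)|_\kappa$. It remains to
find $M$ choices with different results.

If the value of $e$ is outside $X$, then its kind $\lambda$ has exactly $M$
values in $X$. We fix the other injections and choose the one on $V_\lambda$ so
that it sends the value of $e$ to any prescribed element of $X|_\lambda$. This
gives $M$ containers that differ at the same label.

If the name of $e$ is outside $N$, then its class has exactly $M$ names in $N$.
The object $c'$ has $j$ names in this class, where $1\leq j\leq M-1$. They can be
sent to $\binom{M}{j}\geq M$ different sets, which gives objects with different
sets of names.
\end{proof}

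\subsection{Counting}

A sample is too large to be stored in polynomial space, but we only need its
cardinalities. Truncation is compatible with sums and products of natural
numbers:
\[
\tr{x+y}=\tr{\tr{x}+\tr{y}},\qquad \tr{xy}=\tr{\tr{x}\cdot\tr{y}}.
\]
Consider exponentially many matrices over $\mathbb N$ whose rows and columns are
indexed by strings of polynomial length. If their truncated entries are
computable in polynomial space, then so are the truncated entries of their
product. Indeed, as in Savitch's theorem~\cite{Sav70}, we split the product in
halves and sum over the middle index. The recursion has polynomial depth, and
each call stores a constant number of indices and truncated numbers.

Let $\ell$ be the total size of the distinct basic tests of $S$.

\begin{lemma}
\label{lem:scalars}
The set of scalars, partitioned into classes, has a sample $Z$ whose elements
have size at most $M\cdot2^{\ell^{O(1)}}$. The truncated cardinality of a given
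class is computable in space polynomial in $\ell+\log M$.
\end{lemma}

\begin{proof}
Only strings and numbers need an argument. The class of a string is computed by a
deterministic automaton: the product of the subset automata of the patterns with
a counter that stops at the largest length bound. It has $q\leq2^{O(\ell)}$
states, and its transitions are computable in polynomial time. If a class
contains a string of length at least $q$, then it contains all strings $xy^iz$
for some $x,y,z$ of length at most $q$ with $y$ nonempty. Hence every class has
either all its elements, or at least $M$ of them, among the strings of length at
most $(M+1)q$. We count these with powers of the transition matrix.

For numbers, let $\eta=10^{-a}$, with $a\geq 0$ minimal, be such that all numeric
constants in the tests are multiples of $\eta$. Let the integer $B$ bound their
absolute values, and let the positive integer $L$ be a common multiple of the
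moduli. Both can be chosen with polynomially many digits. Take the least $r$ with
$10^r>M$, and let $F$ be the set of multiples of $\eta10^{-r}$ of absolute value
at most $B+ML$. We claim that the class of any $x\notin F$ has $M$ elements in
$F$.

If $x$ is a multiple of $\eta$, then $|x|>B+ML$. We take the $M$ numbers that
have the sign of $x$, have their absolute value in $(B,B+ML]$, and differ from
$x$ by a multiple of $L$. If $x$ is not a multiple of $\eta$, then it fails all
divisibility tests. Its class then includes all decimal numbers in an open
interval between two consecutive multiples of $\eta$ in $[-B-1,B+1]$, and such an
interval has $10^r-1\geq M$ points of $F$. This proves the claim. The elements of
$F$ have polynomially many digits in $\ell+\log M$, so we can enumerate them.
\end{proof}

From now on $N$ is the set of strings in $Z$. As the class of a scalar determines
its kind, $Z$ contains a sample of the scalars partitioned into $\Delta$-kinds,
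for every $\Delta$. The truncated number of scalars of a given kind is computed
in polynomial space by summing over the classes.

\begin{lemma}
\label{lem:counting}
Let $X$ have at most $M$ values of each $\Delta'$-kind. Given
$\kappa\subseteq\Delta$ and an oracle for the numbers $\bigl|X|_\lambda\bigr|$,
where $\lambda\subseteq\Delta'$, the number
$\tr{\bigl|\Short(X)|_\kappa\bigr|}$ is computable in polynomial space. In
particular, it depends on $X$ only through these numbers.
\end{lemma}

\begin{proof}
We encode an element of $X$ by its kind and an index below $M$, and an element of
$N$ by its class and an index below $M$. Valid codes can be recognized in
polynomial space, using the oracle and Lemma~\ref{lem:scalars}. We count objects
and arrays separately, with the conditions of Lemma~\ref{lem:conditions}. A
\emph{state} records the number of children chosen so far and, for every set $P$
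in the conditions, how many of them have a color in $P$. All these numbers are at
most $D$, so a state has polynomial length.

For objects we use one matrix for every name in $N$. Its entry at $(p,p')$ is the
number of ways to pass from the state $p$ to the state $p'$ by omitting the name
or giving it a value in $X$. It is the sum of $\bigl|X|_\lambda\bigr|$ over the
kinds $\lambda$ that cause this update, plus $1$ if $p=p'$. In the product of
these matrices, the entry from the zero state to $p$ is the number of objects in
$\Short(X)$ with the state $p$. We add up the entries for the states that meet
the conditions.

For arrays we use one matrix for every value in $X$. The state now also records
the number $f_z$ of children assigned so far to each zone $z$, and a flag that
tells whether some value has been used twice. The step for a value $x$ chooses,
for each zone $z$, a number $c_z\geq0$ of copies of $x$. It updates the counters,
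sets the flag if $\sum_zc_z\geq2$, and has the weight
\[
\prod_z\binom{f_z+c_z}{c_z}.
\]
The numbers $c_z$ are determined by the two states. Along a sequence of steps the
binomial coefficients of a zone multiply to a multinomial coefficient, which is
the number of ways to order the values assigned to that zone. We accept a final
state if it meets the conditions and if, for $n=\sum_zf_z$, every zone $z$
contains exactly $f_z$ of the positions $0,\ldots,n-1$. Then every array in
$\Short(X)|_\kappa$ is counted exactly once, and no other array is counted.

The truncated weights are easy to compute. If $j=\min(c,n-c)$ is at least
$\log_2M$, then $\binom nc\geq2^j\geq M$. Otherwise $\binom nc=\binom nj$ has
polynomially many bits. In both products we run through all potential codes and
use the identity matrix for the invalid ones.
\end{proof}

\section{Static schemas}
\label{sec:static}

We now build samples level by level. This first bounds the size of an instance,
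and then yields the algorithms.

\subsection{Counter-example}

Let $z\geq2$ bound the sizes of the elements of $Z$ and of the numbers
$0,\ldots,M-1$.

\begin{theorem}
\label{thm:static-example}
Let $S$ be a satisfiable static schema.
\begin{enumerate}
\itemsep0pt
\item $S$ has an instance with at most $M2^g$ distinct subvalues, in which all
  containers have degree at most $D$ and all scalars and names have size at most
  $z$.
\item If $S$ is non-recursive and its root has depth $r$, then $S$ has an
  instance of size at most $z(4D)^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part we use the layer $(\Gamma,\Gamma)$. Let $Y_h$ be the set of
values of height at most $h$, so that $Y_{h+1}$ is the disjoint union of $Y_0$
and $\Cont(Y_h)$. Choose a sample $X_0\subseteq Z$ of $Y_0$ partitioned into
kinds. Suppose that $X_h$ is a sample of $Y_h$. By Lemma~\ref{lem:fusing}, the
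set $Z\cup\Short(X_h)$ has at least $\tr{\bigl|Y_{h+1}|_\kappa\bigr|}$ values of
every kind $\kappa$. Hence $X_h$ can be extended with elements of this set to a
sample $X_{h+1}$ of $Y_{h+1}$. The union of the increasing sequence
$X_0,X_1,\ldots$ has at most $M$ values of each kind. It contains the values of
the children of its elements, and it meets every nonempty kind. Any of its
elements that satisfies $t_0$ is as required.

For the second part, let $\Gamma_h$ be the set of types of depth at most $h$.
Then $\Gamma_0=\emptyset$, and $(\Gamma_{h+1},\Gamma_h)$ is a layer. We construct
samples $X_h$ of the set of \emph{all} values, partitioned into $\Gamma_h$-kinds.
For $h=0$ there is one kind, and we take $X_0=\{0,\ldots,M-1\}$. By
Lemma~\ref{lem:fusing} we can choose $X_{h+1}\subseteq Z\cup\Short(X_h)$. If
$y\geq z$ bounds the sizes in $X_h$, then the sizes in $X_{h+1}$ are at most
$2+D(z+2+y)\leq4Dy$. Finally, $X_r$ contains an instance.
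\end{proof}

Thus, when two static schemas have a counter-example, they have one of
exponential size if equal subvalues are stored only once. For non-recursive
schemas it is of exponential size even without this compression.

\subsection{Complexity}

In both constructions above, let $n_h(\kappa)=\bigl|X_h|_\kappa\bigr|$, and let
$n_{\mathrm{sc}}(\kappa)$ be the truncated number of scalars of the kind
$\kappa$. Lemma~\ref{lem:fusing} gives
\begin{equation}
\label{eq:step}
n_{h+1}(\kappa)=\tr{n_{\mathrm{sc}}(\kappa)+\tr{\bigl|\Short(X_h)|_\kappa\bigr|}}.
\end{equation}
By Lemmas~\ref{lem:scalars} and~\ref{lem:counting}, the right-hand side is
computable in polynomial space with an oracle for $n_h$.

\begin{theorem}
\label{thm:static}
Containment for static schemas is \EXP-complete. For non-recursive static schemas
it is \PSPACE-complete.
\end{theorem}

\begin{proof}
The lower bounds hold already for classical JSON Schema without
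\kw{uniqueItems}~\cite{BRSV17,BRV20}.

For an arbitrary static schema we use the first construction and store $n_h$ as a
table with $2^g$ entries, starting from $n_0=n_{\mathrm{sc}}$. One application
of~\eqref{eq:step} to the whole table takes exponential time. The entries never
decrease and never exceed $M$, and $n_{h+1}$ is determined by $n_h$. Hence the
table is stable after at most $M2^g$ rounds. The schema is satisfiable iff some
kind that contains $t_0$ then has a positive entry.

For a non-recursive schema we use the second construction, where
$n_0(\emptyset)=M$. We evaluate~\eqref{eq:step} recursively and answer every
oracle call by recomputation. There are at most $g$ levels, and each uses
polynomial space. The schema is satisfiable iff $n_r(\kappa)>0$ for some
$\kappa\subseteq\Gamma_r$ that contains $t_0$.
\end{proof}

With a fixed number of anchors the unfolding is computable in polynomial time.
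The keyword \kw{\$recursiveRef} of Draft 2019-09 is a dynamic reference with a
single anchor, so the next corollary covers that draft.

\begin{corollary}
\label{cor:bounded}
Theorem~\ref{thm:static} also holds for dynamic schemas with a fixed number of
anchors.
\end{corollary}

\section{Dynamic references}
\label{sec:dynamic}

When the number of anchors is not bounded, the unfolding is exponential. We show
that for recursive schemas this costs a full exponential in complexity, and that
for non-recursive ones it costs somewhat less.

\subsection{Counter-example}

\begin{theorem}
\label{thm:dynamic-example}
A satisfiable dynamic schema has an instance with at most doubly exponentially
many distinct subvalues. If the schema is non-recursive, then it has an instance
of exponential size.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:static-example} to the unfolding. It has exponentially
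many types, but no new thresholds, intervals, or basic tests. Therefore $M$, $D$,
and $z$ are still singly exponential in the size of the dynamic schema, and the
first claim follows.

Now let the schema be non-recursive, with $m$ anchors, and take a chain of
arguments $(t_1,\gamma_1),(t_2,\gamma_2),\ldots$ in the unfolding. Each context
extends the previous one, so the chain has at most $m+1$ different contexts. No
pair occurs twice. Hence the depth $r$ of the root is at most $(m+1)|\Gamma|$,
and $z(4D)^r$ is singly exponential.
\end{proof}

\subsection{Complexity}

We first describe the gadgets for the lower bounds. Following~\cite{ABCGSS24}, we
use an anchor $x$ as a Boolean variable. Let $\op{bit}(x)=\op{dyn}(x,\bot)$, and
let $\forall x.\,t=t^1\land t^0$. Here both $t^1$ and $t^0$ are defined as
$t\land t$, the first binds $x$ to $\top$, and the second binds $x$ to $\bot$.
No other types will have bindings. In the syntax of the standard, $t^0$ and
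$\op{bit}(x)$ are written as below, and $t^1$ is like $t^0$ with another
identifier and without the keyword \kw{not}.
{\small
\begin{verbatim}
     { "$id": "x-false", "$ref": "t",
       "$defs": { "v": { "$dynamicAnchor": "x", "not": {} } } }

     { "$dynamicRef": "x-false#x" }
\end{verbatim}}
\noindent
If $x$ is not yet bound, then a value satisfies $\forall x.\,t$ iff it satisfies
$t$ under both bindings of $x$. Under such a binding, $\op{bit}(x)$ is true on
all values or false on all values. We read a tuple $\bar x$ of $n$ anchors as a
number modulo $2^n$. Conditions such as $\bar y=\bar x+1$, $\bar y=i$, and
$\bar y\geq i$ are Boolean formulas of polynomial size over the bits, and so they
are types.

For a name $w$, let $\op{at}(w,t)$ say that the value is an object whose child
named $w$ exists and satisfies $t$. For a tuple $\bar x=x_1\ldots x_n$ and a
string $c$, let $u_{n+1}$ test equality with $c$, let
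\[
u_i=\bigl(\op{bit}(x_i)\land\op{at}(\kw{1},u_{i+1})\bigr)\lor
    \bigl(\neg\op{bit}(x_i)\land\op{at}(\kw{0},u_{i+1})\bigr),
\]
and put $\op{get}(\bar x,c)=u_1$. This takes $O(n)$ types. It holds iff the path
of names spelled by $\bar x$ leads from the value to the string $c$. For a given
value and address, this is true of at most one $c$.

\begin{theorem}
\label{thm:dynamic-nonrec}
Containment for non-recursive dynamic schemas is \coNEXP-complete.
\end{theorem}

\begin{proof}
Satisfiability is in \NEXP: we guess an instance of exponential size, by
Theorem~\ref{thm:dynamic-example}, and validate it against the unfolding.

For hardness we use the following \NEXP-complete tiling problem~\cite{BGG97}. We
are given a set $T$ of tiles, relations $H,V\subseteq T^2$, and tiles
$w_0,\ldots,w_{n-1}$. We ask for a map $\tau\colon(\mathbb Z/2^n)^2\to T$ such
that $(\tau(x,y),\tau(x+1,y))\in H$ and $(\tau(x,y),\tau(x,y+1))\in V$ for all
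$x,y$, and $\tau(i,0)=w_i$ for $i<n$. We represent tiles by strings and take the
root
\[
\forall\bar x\,\bar y\,\bar x'\,\bar y'.\
(\bar x'=\bar x+1\land\bar y'=\bar y+1)\rightarrow(\op{hor}\land\op{ver}\land\op{row}),
\]
where
\begin{align*}
\op{hor}&=\textstyle\bigvee_{(c,c')\in H}\bigl(\op{get}(\bar x\bar y,c)\land\op{get}(\bar x'\bar y,c')\bigr),\\
\op{ver}&=\textstyle\bigvee_{(c,c')\in V}\bigl(\op{get}(\bar x\bar y,c)\land\op{get}(\bar x\bar y',c')\bigr),\\
\op{row}&=\textstyle\bigwedge_{i<n}\bigl((\bar x=i\land\bar y=0)\rightarrow\op{get}(\bar x\bar y,w_i)\bigr).
\end{align*}
The schema is non-recursive and of polynomial size. A tiling, written as a
complete binary tree of objects of height $2n$, is an instance. Conversely, an
instance has exactly one tile at every address $\bar x\bar y$, and these tiles
form a tiling.
\end{proof}

\begin{theorem}
\label{thm:dynamic-rec}
Containment for dynamic schemas is \TwoEXP-complete.
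\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:static} applied to the unfolding.

For the lower bound, recall that \TwoEXP{} is the class of languages accepted by
alternating machines in exponential space~\cite{CKS81}. Fix such a machine and a
nonempty input $w$, on which it uses fewer than $2^n$ cells, where $n\geq|w|$ is
polynomial in $|w|$. We may assume that every state is accepting, rejecting,
existential, or universal, and that every configuration has a first and a second
successor, a halting configuration being its own successor. We write a
configuration as a cyclic word of length $2^n$ over an alphabet $\Lambda$, with
the state attached to the scanned cell. There are functions
$f_1,f_2\colon\Lambda^3\to\Lambda$ that give the cell $y$ of the two successors
from the cells $y-1$, $y$, $y+1$.

A node of a computation tree will be an object with a child \kw{tape} and
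optional children $\kw{next}_1$ and $\kw{next}_2$. Let
\[
\op{cell}(\bar x,c)=\op{at}(\kw{tape},\op{get}(\bar x,c)),\qquad
\op{has}_j=\op{at}(\kw{next}_j,\top).
\]
A value \emph{stores} a configuration if it satisfies $\op{cell}(\bar x,c)$
whenever the cell $\bar x$ of the configuration holds $c$. For a symbol $c$ that
carries a state, let $\op{need}_c$ be $\top$, $\bot$,
$\op{has}_1\lor\op{has}_2$, or $\op{has}_1\land\op{has}_2$, according to whether
the state is accepting, rejecting, existential, or universal. For the other
symbols let $\op{need}_c=\top$. Define
\begin{align*}
\op{step}_j&=\bigwedge_{a,c,e\in\Lambda}\Bigl(\op{cell}(\bar x,a)\land\op{cell}(\bar y,c)\land\op{cell}(\bar z,e)
   \rightarrow\op{at}\bigl(\kw{next}_j,\op{cell}(\bar y,f_j(a,c,e))\bigr)\Bigr),\\
\op{run}&=\bigwedge_{c\in\Lambda}\bigl(\op{cell}(\bar y,c)\rightarrow\op{need}_c\bigr)\land
   \bigwedge_{j=1,2}\bigl(\op{has}_j\rightarrow\op{step}_j\land\op{at}(\kw{next}_j,\op{run})\bigr).
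\end{align*}
Let $\op{init}$ say that the cell $\bar y$ holds the symbol that it has in the
initial configuration. This takes one implication for each address below $|w|$
and one for $\bar y\geq|w|$. The root is
\[
\forall\bar x\,\bar y\,\bar z.\
(\bar y=\bar x+1\land\bar z=\bar y+1)\rightarrow(\op{init}\land\op{run}).
\]
The schema has polynomial size, and its only recursion passes through a child
argument. Call a context \emph{proper} if it satisfies the premise in the root.
There is one proper context for each address $\bar y$.

If the machine accepts $w$, then a finite accepting computation tree, with every
tape written as a complete binary tree, is an instance.

Conversely, we show by induction on the height that if a value stores a
configuration $C$ and satisfies $\op{run}$ in all proper contexts, then $C$ leads
to acceptance. If the child $\kw{next}_j$ is present, then by $\op{step}_j$ its
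value stores the $j$-th successor of $C$. It also satisfies $\op{run}$ in all
proper contexts, so this successor leads to acceptance. In the context where
$\bar y$ is the scanned cell, $\op{need}_c$ says that the state is not rejecting
and that the required children are present. This completes the induction. By
$\op{init}$, an instance stores the initial configuration, so the machine accepts
$w$.
\end{proof}

Neither lower bound uses arrays or annotations. The second one also shows that
the doubly exponential bound in Theorem~\ref{thm:dynamic-example} is tight, which
has the following consequence.

\begin{corollary}
\label{cor:succinct}
There are dynamic schemas $S_k$ of size polynomial in $k$ such that every static
schema with the same instances as $S_k$ has size $2^{\Omega(k)}$.
\end{corollary}

\begin{proof}
Take a deterministic machine that, on an input of length $k$, counts up to
$2^{2^k}$ in space $O(2^k)$ and then accepts. We regard its non-halting states as
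existential, with two equal successors. The reduction above gives a satisfiable
schema $S_k$, and each of its instances contains the whole computation as a chain
of nested objects. So every instance has height at least $2^{2^k}$. By
Theorem~\ref{thm:static-example}, a satisfiable static schema of size $n$ has an
instance of height at most $2^{n^{O(1)}}$.
\end{proof}

\section{Patterns with counters}
\label{sec:patterns}

Patterns in actual schemas often use the counted repetition $e\{i,j\}$, with $i$
and $j$ in binary. Since our algorithms see strings only through the truncated
cardinalities of their classes, this case can be settled as well.

\begin{corollary}
\label{cor:counters}
If patterns may use counted repetition, then containment is \EXPSPACE-complete
for static schemas, recursive or not, and for non-recursive dynamic schemas. It
remains \TwoEXP-complete for arbitrary dynamic schemas.
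\end{corollary}

\begin{proof}
Universality of regular expressions with squaring is
\EXPSPACE-complete~\cite{MS72}, and it is a containment between two basic tests.
Together with Theorem~\ref{thm:dynamic-rec} this gives the lower bounds.

Expanding the counters and unfolding the schema yields a static schema of singly
exponential size. Theorem~\ref{thm:static} then gives \EXPSPACE{} in the
non-recursive cases and \TwoEXP{} in general. For a recursive static schema,
expanding the counters changes neither $M$ nor the number of basic tests. There
are exponentially many classes, and by Lemma~\ref{lem:scalars} we can tabulate
their truncated cardinalities in exponential space. Given this table, the
algorithm of Theorem~\ref{thm:static} never inspects a pattern and runs in
exponential time.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

Fusing by kinds survives the requirement that values be distinct, provided that
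each kind keeps a sample of exponential size. This gives the exact complexity of
containment for JSON Schema, shown in Figure~\ref{fig:summary}. The keyword
\kw{uniqueItems} and the annotations do not increase the complexity, while
dynamic references do.

\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & non-recursive & recursive\\
\hline
static, or a fixed number of anchors & \PSPACE & \EXP\\
\hline
dynamic & \coNEXP & \TwoEXP\\
\hline
static, patterns with counters & \EXPSPACE & \EXPSPACE\\
\hline
dynamic, patterns with counters & \EXPSPACE & \TwoEXP\\
\hline
\end{tabular}
\caption{Containment is complete for the indicated classes. Satisfiability is
complete for their complements.}
\label{fig:summary}
\end{figure}

We have not treated look-around in patterns or numbers written with an exponent.
Our algorithms also run through all kinds, which an implementation would have to
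avoid. It would be useful to combine truncated counting with the rewriting
procedures of~\cite{ABCGSS22,BBCGKSS26}, and to identify patterns of use of
dynamic references, beyond a fixed number of anchors, for which containment
stays in \EXP.

\begin{thebibliography}{99}
\small

\bibitem{ABCGKSS25}
L.~Attouche, M.-A. Baazizi, D.~Colazzo, G.~Ghelli, S.~Klessinger, C.~Sartiani,
and S.~Scherzinger. Elimination of annotation dependencies in validation for
Modern JSON Schema. Preprint, 2025.

\bibitem{ABCGSS22}
L.~Attouche, M.-A. Baazizi, D.~Colazzo, G.~Ghelli, C.~Sartiani, and
S.~Scherzinger. Witness generation for JSON Schema. \emph{Proc. VLDB Endow.},
15(13), 2022.

\bibitem{ABCGSS24}
L.~Attouche, M.-A. Baazizi, D.~Colazzo, G.~Ghelli, C.~Sartiani, and
S.~Scherzinger. Validation of Modern JSON Schema: formalization and complexity.
\emph{Proc. ACM Program. Lang.}, 8(POPL), 2024.

\bibitem{BBCGKSS26}
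M.-A. Baazizi, N.~El~Houda Ben~Ali, D.~Colazzo, G.~Ghelli, S.~Klessinger,
C.~Sartiani, and S.~Scherzinger. JSON Schema inclusion through refutational
normalization: reconciling efficiency and completeness. arXiv:2603.25306, 2026.

\bibitem{BT92}
B.~Bogaert and S.~Tison. Equality and disequality constraints on direct subterms
in tree automata. In \emph{STACS}, 1992.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem{BRSV17}
P.~Bourhis, J.~L. Reutter, F.~Su\'arez, and D.~Vrgo\v{c}. JSON: data model, query
languages and schema specification. In \emph{PODS}, 2017.

\bibitem{BRV20}
P.~Bourhis, J.~L. Reutter, and D.~Vrgo\v{c}. JSON: data model and query
languages. \emph{Inf. Syst.}, 89, 2020.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM},
28(1), 1981.

\bibitem{HSHP21}
A.~Habib, A.~Shinnar, M.~Hirzel, and M.~Pradel. Finding data compatibility bugs
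with JSON subschema checking. In \emph{ISSTA}, 2021.

\bibitem{KL07}
W.~Karianto and C.~L\"oding. Unranked tree automata with sibling equalities and
disequalities. In \emph{ICALP}, 2007.

\bibitem{MS72}
A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem for regular expressions
with squaring requires exponential space. In \emph{SWAT (FOCS)}, 1972.

\bibitem{PRSUV16}
F.~Pezoa, J.~L. Reutter, F.~Su\'arez, M.~Ugarte, and D.~Vrgo\v{c}. Foundations of
JSON Schema. In \emph{WWW}, 2016.

\bibitem{Sav70}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape
complexities. \emph{J. Comput. Syst. Sci.}, 4(2), 1970.

\bibitem{SW19}
S.~Staworko and P.~Wieczorek. Containment of shape expression schemas for RDF. In
\emph{PODS}, 2019. First version on arXiv, March 2018.

\bibitem{spec}
A.~Wright, H.~Andrews, B.~Hutton, and G.~Dennis. JSON Schema, Draft 2020-12: core
and validation specifications. IETF Internet-Drafts.

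\end{thebibliography}

\end{document}
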